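\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title{Invariant divisors and the exponent of finite locally free group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a scheme and let $G$ be a finite locally free group scheme of order $n$ over $S$.
One says that $G$ is {\it killed by its order} if $g^{n}=1$ for every $S$-scheme $S'$ and every
$g\in G(S')$. Grothendieck asked in [SGA3], VIII, 7.3.1, whether this is always the case. The answer is
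positive when $S$ is reduced, by [SGA3], VII$_{\rm A}$, Section 8. Deligne proved that it is positive over any base when
$G$ is commutative ([TO], Section 1), and this covers the group schemes of prime order.

The general question reduces to one about deformations, over a local Artin ring $(R,\mathfrak m)$, of an infinitesimal
group scheme over a field of characteristic $p$. Schoof showed in [Sc] that $G$ is killed by its order when
$\mathfrak m^{p}=p\mathfrak m=0$. In the course of his proof he treated, with no restriction on $R$, the deformations of
$\alpha_{p}\rtimes\mu_{p^{m}}$ for the standard action of $\mu_{p^{m}}$ on $\alpha_{p}$. Torti extended this last result
in [To] to every non-trivial action, and left open the case of $\alpha_{p}\times\mu_{p^{m}}$. These results on arbitrary $R$ rest on a
classification of the deformations in question, which turn out to exist only when $p=0$ in $R$. In the other direction, a
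deformation of $\alpha_{2}\times\alpha_{2}$ which is not killed by $4$ was found in 2026 ([Ma]). Some hypothesis is therefore
necessary, and the problem is to decide for which fibres the answer is positive over every base.

In this paper we give a positive answer for a class of fibres defined by a condition on one tangent space. We prove in
Theorem 4.1 that {\it $G$ is killed by its order whenever the identity component of each geometric fibre contains a subgroup
of multiplicative type, not necessarily normal, whose homogeneous space has embedding dimension at most one}. There is no
hypothesis on the base or on the order. The theorem applies to every group scheme whose fibres have a Lie algebra of
dimension at most one, and so to all deformations of $\alpha_{p^{r}}$. More generally, it applies to all deformations of
$\alpha_{p^{r}}\rtimes T$, for any $r$, any finite group scheme $T$ of multiplicative type and any action. It therefore contains the results of
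Schoof and Torti on arbitrary $R$, and it settles the case left open in [To]. By the example of order $4$, the bound on the
embedding dimension cannot be raised to two. We should make clear that we do not determine all the fibres for which the answer is
positive. In particular we do not decide Grothendieck's question for arbitrary group schemes in characteristic $p$.

Our method does not require a classification of deformations. Deligne's argument rests on the following remark: if an automorphism
of a free algebra of rank $n$ multiplies a unit by a scalar $g$, then $g^{n}=1$, as one sees by taking norms. For a
non-commutative group scheme, $g$ lies in the dual Hopf algebra, and this norm is no longer available. We show that the remark
nevertheless remains true with coefficients in any associative algebra, provided that the algebra of rank $n$ has one generator. We
replace the norm by the whole characteristic polynomial of the automorphism. Each intermediate coefficient is the value at $1$ of a
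linear form on a ring over which the automorphism preserves a divisor of smaller degree, and this allows an induction on $n$.

The paper is arranged as follows. Section 2 constructs these invariant divisors and derives the non-commutative form of Deligne's
remark (Theorem 2.3). In Section 3 we lift subgroups of multiplicative type and describe the action of the group on the
corresponding homogeneous space. The main theorem is stated and proved in Section 4. Section 5 contains examples, among them a
deformation of $\alpha_{4}\rtimes\mu_{2}$ over a ring in which $2\neq 0$.

\section{Traces and invariant divisors}

Throughout this section $R$ is an arbitrary commutative ring, $f\in R[X]$ is a monic polynomial of degree $n\geq 1$, and $s$ is an
automorphism of the $R$-algebra $B=R[X]/(f)$. We write $x$ for the class of $X$, and we choose $\gamma\in R[X]$ such that
$s(x)=\gamma(x)$. The characteristic polynomial of $s$ on the free $R$-module $B$ is
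$$P_{s}(Y)=\sum_{j=0}^{n}(-1)^{j}e_{j}Y^{n-j},\qquad e_{j}=\Tr\Big({\textstyle\bigwedge^{j}}s\Big).$$
We first relate $e_{j}$ to the divisors of $f$ preserved by $s$, and then apply this to units on which $s$ acts by left
multiplication.

\subsection{Algebraic preliminaries}

We shall use the action of symmetric polynomials on exterior powers. This action, and its relation with factorizations of $f$, have been
studied by Laksov and Thorup [LT]. We prove the facts that we need.

Fix $j$ with $0<j<n$. Let $\Sigma\subset R[X_{1},\dots,X_{j}]$ be the ring of symmetric polynomials, and identify
$$B^{\otimes j}=R[X_{1},\dots,X_{j}]/(f(X_{1}),\dots,f(X_{j})).$$
The operator $\Alt=\sum_{\pi\in\mathfrak S_{j}}\mathrm{sgn}(\pi)\pi$ on $B^{\otimes j}$ is $\Sigma$-linear, so that its image $M$ is a
$\Sigma$-module. It induces an isomorphism $\bigwedge^{j}B\simeq M$: for injectivity, it suffices to look at the coefficients of the basis vectors
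$x^{a_{1}}\otimes\cdots\otimes x^{a_{j}}$ with $a_{1}<\cdots<a_{j}<n$. Hence the restriction $s_{M}$ of $s^{\otimes j}$ to the free
$R$-module $M$ has trace $e_{j}$. Let $\tilde s$ be the endomorphism of $\Sigma$ obtained by substituting $\gamma(X_{i})$ for each
$X_{i}$. Then
\begin{equation}\label{semi}
s_{M}(am)=\tilde s(a)\,s_{M}(m)\qquad (a\in\Sigma,\ m\in M).
\end{equation}

We set $f_{1}=\prod_{i=1}^{j}(X-X_{i})\in\Sigma[X]$. Euclidean division gives
$$f=f_{1}f_{2}+\sum_{l=0}^{j-1}\rho_{l}X^{l},$$
where $\rho_{l}\in\Sigma$ and $f_{2}\in\Sigma[X]$ is monic of degree $n-j$.

\begin{lem}\label{rho}
Each $\rho_{l}$ annihilates $M$.
\end{lem}

\begin{proof}
We have $f(X_{i})=\sum_{l}\rho_{l}X_{i}^{l}$ for $1\leq i\leq j$. Let $\Delta=\det(X_{i}^{l})$ be the Vandermonde determinant. By
Cramer's rule $\Delta\rho_{l}$ belongs to the ideal generated by the $f(X_{i})$, so it vanishes in $B^{\otimes j}$. Now $M$ is spanned
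by the images of the determinants $\det(X_{i}^{a_{l}})$, and these are divisible by $\Delta$ in ${\bf Z}[X_{1},\dots,X_{j}]$.
\end{proof}

\begin{prop}\label{div}
For $0<j<n$ there exist a commutative $R$-algebra $R'$, an $R$-linear map $\tau:R'\rightarrow R$ and a monic divisor
$f_{2}\in R'[X]$ of $f$, of degree $n-j$, such that:
\begin{itemize}
\item[i)] $\tau(1)=e_{j}$;
\item[ii)] $s$ induces an automorphism of the quotient $R'[X]/(f_{2})$ of $B'=R'\otimes_{R}B$.
\end{itemize}
\end{prop}

\begin{proof}
Let $R'$ be the quotient of $\Sigma$ by the ideal generated by the $\rho_{l}$ and by the elements $\tilde s(a)-a$, for $a\in\Sigma$.
We allow $R'$ to be the zero ring. For $a\in\Sigma$ we put
$$\tau(a)=\Tr(a\circ s_{M}\mid M),$$
so that $\tau(1)=e_{j}$. By Lemma \ref{rho}, $\tau$ vanishes on the multiples of the $\rho_{l}$. For $a,b\in\Sigma$, the equality (\ref{semi})
and the cyclic invariance of the trace give
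$$\tau(b\,\tilde s(a))=\Tr(b\circ s_{M}\circ a)=\Tr(ab\circ s_{M})=\tau(ba).$$
Therefore $\tau$ factors through $R'$, which gives i).

In $R'[X]$ we have $f=f_{1}f_{2}$. The characteristic polynomial of multiplication by $\gamma(X)$ on the $\Sigma$-module
$\Sigma[X]/(f_{1})$ is $\prod_{i}(Y-\gamma(X_{i}))$. Indeed, over $R[X_{1},\dots,X_{j}]$ this multiplication is triangular in the basis
$\prod_{i\leq l}(X-X_{i})$, $0\leq l<j$. This polynomial is obtained by applying $\tilde s$ to the coefficients of $f_{1}(Y)$, so over $R'$
it equals $f_{1}(Y)$. By the Cayley--Hamilton theorem, $f_{1}(\gamma(X))$ vanishes in $R'[X]/(f_{1})$. In other words $s$ maps the
ideal $\mathfrak b=f_{1}B'$ into itself.

The induced endomorphism of the finite free $R'$-module $B'/\mathfrak b$ is surjective, hence bijective. It follows that
$s(\mathfrak b)=\mathfrak b$, so that $s$ also maps the annihilator of $\mathfrak b$ onto itself. Since $f_{1}$ is monic, it is not a zero
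divisor in $R'[X]$, and this annihilator is $f_{2}B'$. This proves ii).
\end{proof}

\subsection{Semi-invariant units}

When $E$ is commutative, the following statement is the remark used by Deligne.

\begin{thm}\label{unit}
Let $E$ be an associative $R$-algebra with unit and let $g\in E$. Suppose that there is an invertible element
$\Phi\in E\otimes_{R}B$ such that
$$(1\otimes s)(\Phi)=(g\otimes 1)\Phi .$$
Then $g^{n}=1$.
\end{thm}

\begin{proof}
We argue by induction on $n$, for all $R$, $f$, $s$ and $E$ at once. If $n=1$, then $s$ is the identity and so $g=1$.

Let $n>1$. Since $1\otimes s$ is left $E$-linear, we have $(1\otimes s)^{i}(\Phi)=(g^{i}\otimes1)\Phi$ for all $i\geq0$. From
$P_{s}(s)=0$ we deduce that $(P_{s}(g)\otimes1)\Phi=0$. As $\Phi$ is invertible and $1$ belongs to a basis of $B$, it follows that
$P_{s}(g)=0$ in $E$. We also have $P_{s}(1)=0$, because $s(1)=1$. Subtracting these two equalities, we obtain
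\begin{equation}\label{CH}
g^{n}-1=-\sum_{0<j<n}(-1)^{j}e_{j}\,(g^{n-j}-1).
\end{equation}

Fix $j$ with $0<j<n$, and take $R'$, $\tau$ and $f_{2}$ as in Proposition \ref{div}. The image of $\Phi$ in
$$(E\otimes_{R}R')\otimes_{R'}R'[X]/(f_{2})$$
is invertible, and the automorphism induced by $s$ multiplies it on the left by the image of $g$. Since $f_{2}$ has degree $n-j<n$, the induction
hypothesis shows that
$$(g^{n-j}-1)\otimes 1=0\quad\mbox{in } E\otimes_{R}R'.$$
Applying $1\otimes\tau$ we find that $e_{j}(g^{n-j}-1)=0$ in $E$. Thus each term on the right of (\ref{CH}) vanishes.
\end{proof}

\begin{cor}\label{mono}
Let $G=\Spec(A)$ be a group scheme over $R$ such that $A\simeq R[X]/(f)$ as an $R$-algebra. Then $G$ is killed by $n$.
\end{cor}

\begin{proof}
The hypothesis is stable under base change, so it suffices to consider $g\in G(R)$. Let $E$ be the Hopf algebra dual to $A$. For every
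commutative $R$-algebra $C$, the group $G(C)$ is a subgroup of $(E\otimes_{R}C)^{\times}$, functorially in $C$. Let $\Phi\in G(A)$ be the
tautological point and let $s$ be the automorphism of $A$ defined by left translation by $g$. Then $(1\otimes s)(\Phi)=g\Phi$ in $G(A)$, and
Theorem \ref{unit} applies.
\end{proof}

\noindent{\bf Remark.} No flatness of $E$ or of $R'$ is needed in Theorem \ref{unit}, and the map $R\rightarrow R'$ is in general far from
injective. It is the linear form $\tau$ that brings the relation $g^{n-j}=1$ back to $R$, at the cost of the factor $e_{j}$.

\section{Subgroups of multiplicative type}

In this section $R$ is a local Artin ring with maximal ideal $\mathfrak m$, whose residue field $k$ is algebraically closed of
characteristic $p>0$. We let $G=\Spec(A)$ be a connected finite free group scheme over $R$, so that its order is a power of $p$. We use freely the
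existence of the quotient of an affine scheme by a free action of a finite locally free group scheme ([SGA3], V, Theorem 4.1; see also
[Ta], Section 3).

\medskip
\noindent{\bf Definition 1.} {\it A connected finite $k$-scheme is curvilinear if its embedding dimension is at most one, that is, if it is
isomorphic to $\Spec(k[X]/(X^{q}))$ for some $q\geq1$.}

\subsection{Lifting the subgroup}

The first lemma is a form of the usual rigidity of diagonalizable groups. Since $G$ is not smooth, we allow an extension of the base.

\begin{lem}\label{lift}
Let $T_{0}$ be a subgroup scheme of multiplicative type of $G_{k}$. There exist a finite free local $R$-algebra $R_{1}$ with residue field $k$ and
a diagonalizable closed subgroup scheme of $G_{R_{1}}$ with special fibre $T_{0}$.
\end{lem}

\begin{proof}
We embed $G$ in $H={\bf GL}(A)$ by the regular representation. The quotient $H/G=\Spec(C)$ is smooth over $R$, since it has a finite
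faithfully flat cover by the smooth scheme $H$ ([EGA], IV, 17.7.7). Let $T$ be the diagonalizable $R$-group with special fibre $T_{0}$. The
homomorphism $T_{0}\rightarrow H_{k}$ is given by a grading of the vector space $A\otimes_{R}k$. Lifting a homogeneous basis, we extend it to a homomorphism
$T\rightarrow H$. Then $T$ acts on $H/G$, so that $C$ is graded by the characters of $T$. The base point $C\rightarrow k$ is fixed by $T_{0}$,
which means that it vanishes on all components of non-zero degree.

This point lifts to a $T$-fixed $R$-point. To see this, it suffices to lift a fixed point $C\rightarrow R/J$ when $J^{2}=0$. By smoothness there
is a lift $\ell:C\rightarrow R$. It sends the components of non-zero degree into $J$, so it kills the product of any two of them. Therefore the
composite of $\ell$ with the projection onto degree zero is again an algebra homomorphism, and it is the required fixed point.

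Let $\Spec(R_{1})$ be the fibre of $H\rightarrow H/G$ above this fixed point. It is finite and free over $R$ with special fibre $G_{k}$, so $R_{1}$
is local with residue field $k$. The tautological point $y\in H(R_{1})$ reduces to $1$ in $H(k)$. The conjugate of $T_{R_{1}}\rightarrow H_{R_{1}}$ by
$y^{-1}$ fixes the base point of $H/G$, so it factors through $G_{R_{1}}$. It lifts the inclusion of $T_{0}$, and is a closed immersion by
Nakayama's lemma.
\end{proof}

Suppose now that $T$ is a diagonalizable closed subgroup scheme of $G$, and that the special fibre of $Z=G/T=\Spec(B)$ is curvilinear of rank $q>1$.
The integer $q$ is a power of $p$. Left translation by $T$ grades $B$, and the ideal of the base point of $Z$ is graded. We choose in this ideal a
homogeneous element $x$ which generates the maximal ideal of $B\otimes_{R}k$, and we denote its weight by $\chi$. By Nakayama's lemma
$1,x,\dots,x^{q-1}$ is a basis of $B$. Thus $B=R[X]/(f)$, with
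\begin{equation}\label{eqf}
f=\sum_{i=1}^{q}c_{i}X^{i},\qquad c_{q}=1,\qquad c_{i}\in\mathfrak m\ \mbox{ for } i<q,\qquad c_{i}=0\ \mbox{ unless }\chi^{i}=\chi^{q}.
\end{equation}

\begin{lem}\label{central}
The subgroup $T'=\ker(\chi)$ of $T$ is central in $G$.
\end{lem}

\begin{proof}
The group $T'$ acts trivially on $Z$. Hence $y^{-1}zy$ lies in $T$ for all points $y$ of $G$ and $z$ of $T'$. Conjugation therefore defines a
morphism from $G$ to the scheme of homomorphisms from $T'$ to $T$. This scheme is constant, because $T'$ and $T$ are diagonalizable. As $G$ is
connected, the morphism is constant, and its value is the inclusion.
\end{proof}

\subsection{The action on the homogeneous space}

Dividing by $T'$ does not change $Z$, and it makes $\chi$ faithful. In this subsection we accordingly assume that
$T=\mu_{t}$, where $t>1$ is a power of $p$, and that $\chi$ is the standard character. The elements of weight zero of $B$ are then the polynomials in
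$x^{t}$. By (\ref{eqf}), $f$ is a polynomial in $X^{p}$.

The group $G$ acts faithfully on $Z$: a point acting trivially lies in the stabilizer $T$ of the base point, and $T$ acts faithfully on $Rx$.
We let $g\in G(A)$ be the tautological point, and we write its action on $A\otimes_{R}B$ as
$$g^{*}(x)=\varphi(x),\qquad \varphi\in A[X],\qquad \deg\varphi<q .$$

\begin{lem}\label{affine}
The generator $x$ can be chosen so that
$$\varphi(X)=uX+v+p\,\psi(X),\qquad u\in A^{\times},\ v=\varphi(0),\ \psi\in A[X].$$
Moreover $1,v,\dots,v^{q-1}$ are linearly independent over $R$, and remain so after any base change.
\end{lem}

\begin{proof}
The element $\varphi(0)$ is the image of $x$ under the faithfully flat map $B\rightarrow A$. This gives the last assertion. A unit of weight zero of
$B/pB$ lifts to such a unit of $B$, and we shall only multiply $x$ by a unit of this kind. We may therefore assume that $p=0$ in $R$.

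The morphism $G\rightarrow Z$ is a $\mu_{t}$-torsor and $B$ is local. Hence $A=B[\lambda]/(\lambda^{t}-w)$, where $\lambda$ is any generator of the
$B$-module of functions of weight $\chi$ for right translation by $T$. We may choose $\lambda$ homogeneous for left translation as well. Then $w=\lambda^{t}$ has
weight zero, so it is a polynomial in $x^{t}$. Both equations $f(x)=0$ and $\lambda^{t}=w$ have zero differential. It follows that the cotangent
module of $G$ at the identity is free on $dx$ and $d\lambda$. Thus $\Lie(G)$ is free of rank two and its formation commutes with base change.

We take a basis of $\Lie(G)$ consisting of a generator of $\Lie(T)$ and of a vector, homogeneous for the adjoint action of $T$, on which $dx$ takes the value
$1$. The first may be chosen to act on $B$ as $D=x\,d/dx$. The second acts as a homogeneous derivation $\partial$ such that $\partial(x)$ has the value $1$ at the base
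point. Hence $\partial(x)$ is a unit of weight zero, and is killed by every $R$-derivation. Replacing $x$ by $x/\partial(x)$ we obtain
$$\partial(x)=1,\qquad D=x\partial,\qquad [\partial,D]=\partial .$$

Conjugation by $g^{*}$ is an automorphism of the Lie algebra $A\partial\oplus AD$ of derivations of $A\otimes_{R}B$. It preserves the derived algebra
$A\partial$ and the relation $[\partial,D]=\partial$. Therefore
$$(g^{*})^{-1}\partial\, g^{*}=u\partial,\qquad (g^{*})^{-1}Dg^{*}=D-v\partial$$
for some $u\in A^{\times}$ and $v\in A$. Evaluating at $x$ gives $\partial(\varphi(x))=u$ and $D(\varphi(x))=\varphi(x)-v$. Since $D=x\partial$, we conclude that
$\varphi(x)=ux+v$.
\end{proof}

From now on $x$ is chosen as in Lemma \ref{affine}.

\begin{lem}\label{form}
The derivative $f'$ is zero. There is a polynomial $h=\sum h_{i}X^{i}\in R[X^{t}]$, of degree less than $q$ and with $h_{0}=1$, such that
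$$h(\varphi(x))\,\varphi'(x)^{t}=h(x)\quad\mbox{in }A\otimes_{R}B .$$
\end{lem}

\begin{proof}
By descent along $G\rightarrow Z$, taking the fibre at the base point is an equivalence from $G$-equivariant $B$-modules to representations of $T$. The
fibre of $\Omega^{1}_{B/R}=(B/f'B)\,dx$ is $(R/c_{1}R)\,dx$, and $c_{1}=0$. This fibre is thus free of rank one, of weight $\chi$. It follows that
$\Omega^{1}_{B/R}$ is invertible. Hence $f'$ vanishes in $B$, and so in $R[X]$, since its degree is less than $q$.

As $\chi^{t}=1$, the $t$-th tensor power of $\Omega^{1}_{B/R}$ has a $G$-invariant generator $h(x)\,dx^{\otimes t}$, which we normalize by $h_{0}=1$. Its
invariance under $T$ says that $h\in R[X^{t}]$, and its invariance under $g$ is the stated equality.
\end{proof}

For a polynomial $F=\sum a_{i}X^{i}$ we write $F^{[l]}=\sum\binom{i}{l}a_{i}X^{i-l}$.

\begin{cor}\label{coef}
For $0\leq l<q$ the following congruences hold modulo $p^{2}A$:
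$$f^{[l]}(v)\equiv c_{l}\,u^{q-l},\qquad h^{[l]}(v)\equiv h_{l}\,u^{-t-l}.$$
\end{cor}

\begin{proof}
We may assume that $p^{2}=0$. Since $f'$, $h'$ and $t$ are divisible by $p$, Lemma \ref{affine} gives
$$f(\varphi)=f(uX+v),\qquad h(\varphi)=h(uX+v),\qquad (\varphi')^{t}=u^{t}.$$
The polynomial $f(\varphi)$ is divisible by $f$, and by Lemma \ref{form} so is $h(\varphi)(\varphi')^{t}-h$. Comparing degrees, we obtain in $A[X]$
$$f(uX+v)=u^{q}f(X),\qquad u^{t}h(uX+v)=h(X).$$
It remains to compare the coefficients of $X^{l}$.
\end{proof}

\section{Group schemes killed by their order}

We can now formulate our hypothesis on the fibres and state the main result.

\medskip
\noindent{\bf Definition 2.} {\it A finite group scheme $\Gamma$ over a field satisfies hypothesis ${\bf H}$ if, for some algebraically closed extension $k$
of that field, the identity component $\Gamma_{k}^{0}$ contains a subgroup scheme $T_{0}$ of multiplicative type such that $\Gamma_{k}^{0}/T_{0}$ is
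curvilinear.}

\begin{thm}\label{main}
Let $G$ be a finite locally free group scheme of order $n$ over a scheme $S$. If the fibres of $G$ satisfy ${\bf H}$, then $G$ is killed by $n$. When $S$ is
local, it suffices that the closed fibre satisfy ${\bf H}$.
\end{thm}

Corollary \ref{mono} will take care of the case where the weight $\chi$ is trivial. We begin with the other case.

\subsection{The case of a faithful weight}

We keep the hypotheses and the notation of Subsection 3.2. We shall use the following elementary fact. If $l$ is a power of $p$, and if the positive integer $i$ is divisible by $pl$ but not
by $p^{2}l$, then $\binom{i}{l}$ is divisible by $p$ exactly once. Indeed $\binom{i}{l}=\frac{i}{l}\binom{i-1}{l-1}$, and the last factor is prime to $p$ by
Lucas' theorem.

\begin{lem}\label{charp}
If $c_{q/p}=0$, or if $u^{q/p}\equiv1$ modulo $pA$, then $p=0$ in $R$.
\end{lem}

\begin{proof}
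Put $l=q/p$. Since $c_{l}\in\mathfrak m$, either hypothesis implies that $c_{l}u^{q-l}\equiv c_{l}$ modulo $p\mathfrak mA$. By Corollary \ref{coef} we then have
$f^{[l]}(v)\equiv c_{l}$ modulo $p\mathfrak mA$. Taking the coefficient of $v^{q-l}$, as Lemma \ref{affine} allows, we find that $\binom{q}{l}\in p\mathfrak m$. Hence
$p\in p\mathfrak m$, and so $p=0$.
\end{proof}

The next lemma is an application of Deligne's norm argument.

\begin{lem}\label{norm}
Let $\mathfrak a$ be an ideal of $R$ containing $p$, and let $d$ be a divisor of $q$. If $f$ and $h$ are polynomials in $X^{d}$ modulo $\mathfrak a$, then
$u^{tq/d}\equiv1$ modulo $\mathfrak aA$.
\end{lem}

\begin{proof}
We may assume that $\mathfrak a=0$. The subalgebra $C=A[x^{d}]$ of $A\otimes_{R}B$ is free of rank $q/d$ over $A$. Since $g^{*}(x^{d})=u^{d}x^{d}+v^{d}$, the map
$g^{*}$ restricts to an automorphism of $C$. The element $h(x)$ is a unit of $C$, because $h_{0}=1$ and $x$ is nilpotent. By Lemma \ref{form} we have
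$u^{t}g^{*}(h(x))=h(x)$. The result follows on taking norms from $C$ to $A$.
\end{proof}

\begin{prop}\label{noncentral}
We have $p^{2}=0$ in $R$, and $G$ is killed by $p\max(q,t)$. In particular $G$ is killed by its order $qt$.
\end{prop}

\begin{proof}
Since $G$ acts faithfully on $Z$, it suffices to compute the powers of $g^{*}$ on $x$.

Suppose first that $q\leq t$. Then $f=X^{q}$ by (\ref{eqf}), so $p=0$ by Lemma \ref{charp}. Moreover $h=1$, so $u^{t}=1$ by Lemma \ref{form}. Hence $g^{t}$ acts on $x$
by a translation, and $g^{pt}=1$.

Suppose now that $q>t$. Then both $f$ and $h$ are polynomials in $X^{t}$, and Lemma \ref{norm} gives
\begin{equation}\label{uq}
u^{q}\equiv1 \pmod{pA}.
\end{equation}
We apply Corollary \ref{coef} with $l=t/p$. As $c_{l}=h_{l}=0$, we find that $\binom{i}{l}c_{i}$ and $\binom{i}{l}h_{i}$ lie in $p^{2}R$ for every $i$. If $i$ is divisible by $t$
but not by $pt$, it follows that $c_{i}$ and $h_{i}$ belong to the ideal
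$$\mathfrak a=pR+\Ann_{R}(p).$$
Thus $f$ and $h$ are polynomials in $X^{pt}$ modulo $\mathfrak a$. A second application of Lemma \ref{norm} gives
\begin{equation}\label{uqp}
u^{q/p}\equiv1 \pmod{\mathfrak aA}.
\end{equation}
If $p\neq0$, this is the second hypothesis of Lemma \ref{charp} for the base change of $G$ to $R/\Ann_{R}(p)$. We deduce that in all cases $p\in\Ann_{R}(p)$. Therefore
$p^{2}=0$ and $p\mathfrak a=0$.

Put $c=(1+u+\cdots+u^{q-1})v$. By (\ref{uqp}),
$$c\equiv p\,(1+u+\cdots+u^{q/p-1})v\equiv0 \pmod{\mathfrak aA},$$
so that $pc=0$. By (\ref{uq}) and Lemma \ref{affine}, the automorphism $\sigma=(g^{*})^{q}$ satisfies
$$\sigma(x)=x+c+p\,\psi_{1}(x)$$
for some $\psi_{1}\in A[X]$. Since $p(\sigma(x)-x)=0$, the element $p\,\psi_{1}(x)$ is fixed by $\sigma$. Consequently
$$\sigma^{p}(x)=x+pc+p^{2}\psi_{1}(x)=x,$$
and $g^{pq}=1$. The last assertion holds because $p$ divides both $q$ and $t$.
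\end{proof}

\subsection{Proof of Theorem 4.1}

We have to show that the $n$-th power morphism of $G$ factors through the unit section. This can be checked over the local rings of $S$. We may therefore assume that $S=\Spec(R)$ is
local and that the closed fibre satisfies ${\bf H}$, with $k$ and $T_{0}$ as in Definition 2.

The group $G$ descends to a noetherian local subring of $R$ dominated by $R$. By Krull's intersection theorem it suffices to work over the Artin quotients of this subring. Each of these has a
faithfully flat local Artin extension with residue field $k$ ([EGA], $0_{\rm III}$, 10.3.1). Hence we may assume that $R$ is a local Artin ring with residue field $k$.

If a normal finite locally free subgroup $N$ is killed by $a$ and $G/N$ is killed by $b$, then $G$ is killed by $ab$. The quotient of $G$ by its identity component is \'etale
([Ta], 3.7), hence constant, and so it is killed by its order. We may thus assume that $G$ is connected and non-trivial. In this case $k$ has characteristic $p>0$.

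By Lemma \ref{lift}, after a further faithfully flat extension, $T_{0}$ lifts to a diagonalizable subgroup $T$ of $G$. Diagonalizable groups are killed by their order, so we may assume that
$G/T$ has rank $q>1$. By Lemma \ref{central}, $T'=\ker(\chi)$ is central. It is diagonalizable, so we may replace $G$ and $T$ by $G/T'$ and $T/T'$. Then $\chi$ identifies $T$ with $\mu_{t}$
for some power $t$ of $p$.

If $t=1$, then $G=\Spec(R[X]/(f))$ and we conclude by Corollary \ref{mono}. If $t>1$, we conclude by Proposition \ref{noncentral}. \hfill$\square$

\section{Examples}

\subsection{Lie algebras of dimension one}

Taking $T_{0}$ trivial in Definition 2, we obtain the following statement.

\begin{cor}
A finite locally free group scheme whose fibres have Lie algebras of dimension at most one is killed by its order.
\end{cor}

Such a group scheme need not be commutative. For instance, let $R={\bf F}_{p}[\varepsilon,c]/(\varepsilon^{2},\varepsilon c)$ and let $n=p^{r}$ with $r\geq2$. The well-known
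non-commutative group law
$$x*y=x+y+\varepsilon xy^{p}$$
on the affine line preserves the equation $x^{n}=cx$. It defines a non-commutative group scheme of order $n$ whose fibre at $\varepsilon=c=0$ is $\alpha_{n}$.

\subsection{Semi-direct products}

Let $k$ be algebraically closed of characteristic $p$, and let $T$ be a finite $k$-group scheme of multiplicative type acting in any way on $\alpha_{p^{r}}$. The identity component of
$\alpha_{p^{r}}\rtimes T$ is $\alpha_{p^{r}}\rtimes T^{0}$, and its quotient by $T^{0}$ is the scheme $\alpha_{p^{r}}$. Hence ${\bf H}$ is satisfied.

\begin{cor}
Every finite free group scheme over a local ring with geometric special fibre $\alpha_{p^{r}}\rtimes T$ is killed by its order.
\end{cor}

For $r=1$, $T=\mu_{p^{m}}$ and a non-trivial action, we recover the results of [Sc] and [To]. In that case $q=p\leq t$, and the proof of Proposition \ref{noncentral} shows again that $p=0$ in
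the Artin ring $R$. For $r>1$ this last property can fail. Let
$$R={\bf Z}[a,c]/(a^{2},\,c^{2},\,ac-2).$$
This is a local ring with $16$ elements, in which $2a=2c=4=0$ and $2\neq0$. In the group of affine transformations, with the law $(u,v)(u',v')=(uu',v+uv')$, consider the closed subscheme $G$ defined by
$$u^{2}=1+av^{2},\qquad v^{4}=cv^{2}.$$
It is free of rank $8$. For two points of $G$ we have
$$1+a(v+uv')^{2}=u^{2}+au^{2}v'^{2}=(uu')^{2},$$
$$(v+uv')^{4}-c(v+uv')^{2}=2u^{2}v^{2}v'^{2}+cu^{2}(u^{2}-1)v'^{2}=4u^{2}v^{2}v'^{2}=0.$$
Thus $G$ is a finite free submonoid of a group scheme, and hence a subgroup. It is a deformation of $\alpha_{4}\rtimes\mu_{2}$ over a ring in which $2\neq0$. The equality $p^{2}=0$ in
Proposition \ref{noncentral} therefore cannot be improved in general.

\subsection{Embedding dimension two}

We finally recall the example of [Ma], which is not used in our proofs. Let $R={\bf Z}[a,b]/(a^{3},b^{3},a^{2}b+2)$ and
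$$A=R[U,V]/(U^{2}-abU+b^{2}V,\ V^{2}-a^{2}V),\qquad \lambda=(1+aU)(1+bV).$$
The formula $(U,V)(U',V')=(U+\lambda U',\,V\lambda'+V')$ makes $\Spec(A)$ a group scheme of order $4$, of which $\lambda$ is a character. One has $\lambda^{2}=1+2bV$, and the first coordinate of
the fourth power of $(U,V)$ is
$$(1+\lambda)(1+\lambda^{2})U=2bUV\neq0 .$$
The special fibre is $\alpha_{2}\times\alpha_{2}$. Hence Theorem \ref{main} becomes false if homogeneous spaces of embedding dimension two are allowed in Definition 2. Likewise
Theorem \ref{unit} does not extend to algebras with two generators.

\end{document}
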